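# The Regge limit of the two-magnon fishnet correlator at any coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading Regge trajectory of the two-magnon correlator in conformal fishnet theory for every value of the coupling $\xi$. In four dimensions the spectral function has exactly one pole with $\mathrm{Re}\,J>-1$. At weak coupling it is a horizontal trajectory with intercept $-1+2\pi^3\xi^4+\dots$, one unit above the trajectories previously thought to dominate. We derive the Regge limit of the correlator at finite coupling, with its coefficient and an error estimate, and resum the weak-coupling logarithms. In any dimension $d\ge3$ and for any anisotropy, we show that the leading pole is real at all couplings and again emerges from $J=-1$.

## 1 Introduction

The bi-scalar fishnet theory is a double scaling limit of $\gamma$-deformed $\mathcal N=4$ SYM [3]. Its extension to $d=2h$ dimensions [8] has the Lagrangian

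$$
\mathcal L=N\,\mathrm{tr}\left[\bar X(-\partial^2)^{\beta}X+\bar Z(-\partial^2)^{\alpha}Z+(4\pi)^h\xi^2\bar X\bar ZXZ\right],\qquad \alpha+\beta=h,\quad \alpha,\beta>0. \tag{1.1}
$$

By "the four-dimensional theory" we mean $d=4$, $\alpha=\beta=1$. With tuned double-trace couplings the planar theory is conformal. Its 0-, 1- and 2-magnon four-point functions can be summed by a Bethe–Salpeter equation [4].

Korchemsky [5] found the Regge limit of the 0-magnon scattering amplitude. Dutta Chowdhury, Haldar and Sen [1] studied the Mellin amplitudes of all three correlators in $d=4$. For two magnons they obtained separate expansions at weak and strong coupling. They concluded that the intercept tends to $-2$ as $\xi\to0$, and left open how the two regimes join. Their sequel [2] treats the 0- and 1-magnon cases in $d$ dimensions at weak coupling. Caron-Huot and Sandor [6] derived a Regge formula valid at finite boost and tested it, again on 0 and 1 magnons.

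This paper treats the two-magnon case. Put $\lambda=\xi^4$ and $\Delta=h+i\nu$. The spectral function is $E/(1-\lambda E)$, and in the four-dimensional theory [4]

$$
E=\frac{\psi_1\!\left(\frac{J-\Delta+4}{4}\right)-\psi_1\!\left(\frac{J-\Delta+6}{4}\right)-\psi_1\!\left(\frac{J+\Delta}{4}\right)+\psi_1\!\left(\frac{J+\Delta+2}{4}\right)}{(\Delta-2)(J+1)} . \tag{1.2}
$$

The weak-coupling trajectories of [1] start from the poles of the polygamma functions. However, the numerator does not vanish at $J=-1$, so $E$ has a further pole to the right of all of those. We show that this pole generates the leading trajectory at every coupling.

Fixed poles at $J=-1$ go back to Gribov and Pomeranchuk [12]. A horizontal trajectory at $J=-1$ was identified in the Wilson–Fisher theory in [9], where it was seen in the square of the box function. It was studied perturbatively there and in the $O(N)$ model [10]. In the fishnet theory we can follow such a trajectory to all couplings.

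### Results

We write $n=J+1$. A dot denotes $\partial/\partial\lambda$, and a subscript $0$ denotes the value at $\nu=0$.

**Theorem 1.** *In the four-dimensional theory, for every $\lambda>0$ and real $\nu$, the equation $\lambda E=1$ has exactly one solution $J(\nu)$ with $\mathrm{Re}\,J>-1$. It is real and simple. It increases with $\lambda$, decreases strictly with $|\nu|$, and tends to $-1$ as $|\nu|\to\infty$.*

Near $\nu=0$ we have $J(\nu)=J_0-D\nu^2+\dots$. With $S_p=\sum_{k\ge0}(-1)^k(n_0+1+2k)^{-p}$,

$$
n_0=64\lambda S_3,\qquad D=\frac{2n_0S_5}{S_3+3n_0S_4},\qquad \dot n_0=\frac{n_0S_3}{\lambda(S_3+3n_0S_4)} . \tag{1.3}
$$

At weak coupling,

$$
J(\nu)=-1+\lambda R(\nu)+O(\lambda^2),\qquad R(\nu)=\frac{4\pi^2\sinh(\pi\nu/2)}{\nu\cosh^2(\pi\nu/2)} . \tag{1.4}
$$

Let $\mathcal G^R$ be the reduced correlator after the continuation $1-\bar z\to e^{-2\pi i}(1-\bar z)$, evaluated at

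$$z=\cosh^{-2}\tfrac{\eta+\tau}{2},\qquad \bar z=\cosh^{-2}\tfrac{\eta-\tau}{2}.$$

The Regge limit is $\eta\to\infty$ at fixed $\tau>0$. An exchange of spin $J$ scales as $e^{(J-1)\eta}$.

**Theorem 2.** *Consider the four-dimensional theory.*

*(a) For every $\lambda>0$ such that $J_0$ is not an even integer,*

$$
\mathcal G^R=-\sqrt\pi\,n_0\dot n_0\left(1-i\tan\frac{\pi n_0}{2}\right)\frac{\Gamma(1+\frac{n_0}{2})^2}{\Gamma(\frac{1+n_0}{2})^2}\,\frac{\tau}{\sinh\tau}\,\frac{e^{(J_0-1)\eta}}{(D\eta)^{3/2}}\left[1+O(\eta^{-1})\right]. \tag{1.5}
$$

*(b) For small $\lambda$, uniformly in $\lambda$, we have $\mathcal G^R=\mathcal P+O(\lambda e^{-5\eta/2})+O(e^{-4\eta})$. Here, with $n=n(\nu)$,*

$$
\mathcal P=-2\int_{-\infty}^{\infty}d\nu\;n\dot n\left(1-i\tan\frac{\pi n}{2}\right)\left|\frac{\Gamma(1+\frac{n+i\nu}{2})}{\Gamma(\frac{1+n+i\nu}{2})}\right|^2\frac{\nu\sin\nu\tau}{\sinh\tau}\,e^{(n-2)\eta}. \tag{1.6}
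$$

**Theorem 3.** *Let $d\ge3$, with any $\alpha,\beta$ as in (1.1). For every $\lambda>0$ the equation $\lambda E(J,0)=1$ has a unique real root $J_0>-1$. For some $\epsilon>0$, the solutions of $\lambda E=1$ with $\nu$ real and $\mathrm{Re}\,J\ge J_0-\epsilon$ form a single real, simple branch $J(\nu)=J_0-D\nu^2+\dots$ with $D>0$. At weak coupling and fixed $\nu$, this trajectory is*

$$
J(\nu)=-1+\lambda\,\frac{2^{5-d}\,\pi\,\left|\Gamma\!\left(\frac{h-1+i\nu}{2}\right)\right|^4}{\Gamma(\alpha)^2\,\Gamma(\beta)^2\,\Gamma(h-1)\left|\Gamma\!\left(\frac{h+i\nu}{2}\right)\right|^2}+O(\lambda^2). \tag{1.7}
$$

The theorems are proved from the known spectral representation of the correlator. To pass to Mellin space we use in addition the standard formula of conformal Regge theory [7], as in [1,2]. For $s=iS$, $S\to\infty$ and $\mathrm{Re}\,t<h-J_0$, with $J_0$ not an even integer, it gives

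$$
\mathcal M(iS,t)\simeq-\frac{\sqrt\pi}{32}\,\frac{\dot J_0\,\Gamma(h+J_0)^3}{\sin\frac{\pi J_0}{2}\,\Gamma(J_0+1)\,\Gamma(\frac{h+J_0}{2})^4}\;\frac{\Gamma(\frac{h-J_0-t}{2})^2}{\Gamma(h-\frac t2)^2}\;\frac{(S/2)^{J_0}}{(D\log S)^{3/2}} . \tag{1.8}
$$

Sections 2 and 3 set up the correlator and the Regge analysis. Section 4 treats four dimensions and section 5 general $d$. Section 6 compares the three correlators, and section 7 lists what remains open. The appendices contain the estimates, the contour arguments and the $d$-dimensional integral.

## 2 Two-magnon graphs in fishnet theory

The connected planar correlator of two operators $\mathrm{tr}\,XZ$ with their conjugates is built from the kernel

$$
H(x_1,x_2|x_3,x_4)=\pi^{-d}\,(x_{13}^2x_{24}^2)^{-\alpha}(x_{14}^2x_{23}^2)^{-\beta}. \tag{2.1}
$$

Up to a constant, it is the part of $H/(1-\lambda H)$ symmetric under $x_3\leftrightarrow x_4$. We define $\mathcal G(z,\bar z)$ as $\pi^d(x_{12}^2x_{34}^2)^h$ times this part, and use $u=z\bar z$, $v=(1-z)(1-\bar z)$.

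Let $E(J,\nu)$ be the eigenvalue of $H$ and let $\kappa_\pm=\frac12(h+J\pm i\nu)$. Our starting point is the spectral representation [4]

$$
\mathcal G=\sum_{J\ \mathrm{even}}\int_{-\infty}^\infty d\nu\,\mu\,\frac{E}{1-\lambda E}\,g_{\Delta,J},\qquad
\mu=\frac{\Gamma(h+J)\Gamma(\Delta-1)\Gamma(\kappa_+)^2\Gamma(2\kappa_-)}{4\pi\,\Gamma(J+1)\Gamma(i\nu)\Gamma(2\kappa_+-1)\Gamma(\kappa_-)^2}. \tag{2.2}
$$

The blocks are normalized by $g\simeq z^{(\Delta-J)/2}k_{\kappa_+}(\bar z)$ for $z\ll\bar z$, where $k_\kappa(z)=z^\kappa\,{}_2F_1(\kappa,\kappa;2\kappa;z)$. At large coupling, finitely many spins have poles on the real $\nu$ axis. As in [4,6], these are avoided by giving $\lambda$ an infinitesimal imaginary part. Its sign does not affect our results.

In four dimensions set $a=\frac12(n+i\nu)$ and $b=\frac12(n-i\nu)$. Then [13]

$$
g_{\Delta,J}=\frac{z\bar z}{z-\bar z}\left[k_{\frac12+a}(z)\,k_{\frac12-b}(\bar z)-(z\leftrightarrow\bar z)\right]. \tag{2.3}
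$$

The series for $\psi_1$ turns (1.2), which equals $(4\pi)^4E^{(2)}$ in the notation of [1], into

$$
E=\frac{4\,[f(b)-f(a)]}{a^2-b^2},\qquad f(a)=\sum_{k\ge0}\frac{(-1)^k}{(a+\frac12+k)^2}=\int_0^\infty\frac{\omega\,e^{-a\omega}\,d\omega}{2\cosh(\omega/2)} . \tag{2.4}
$$

Equivalently,

$$
E=\frac{16}{n}\int_0^\infty d\omega\,F(\omega)\,e^{-n\omega},\qquad F(\omega)=\frac{\omega\sin\nu\omega}{\nu\cosh\omega}. \tag{2.5}
$$

The first two graphs give

$$
\mathcal G=\frac{u^2}{v}+\lambda\,u^2\,\Phi^2+O(\lambda^2),\qquad 
\Phi=\frac{2\mathrm{Li}_2(z)-2\mathrm{Li}_2(\bar z)+\log(z\bar z)\log\frac{1-z}{1-\bar z}}{z-\bar z}, \tag{2.6}
$$

because the two integrations in $H^2$ factorize into two box integrals.

## 3 Conformal Regge theory

The Mellin amplitude is defined by

$$
\mathcal G=\int\frac{ds\,dt}{(4\pi i)^2}\,u^{t/2}v^{-(s+t)/2}\,\Gamma(h-\tfrac t2)^2\,\Gamma(-\tfrac s2)^2\,\Gamma(\tfrac{s+t}2)^2\,\mathcal M(s,t). \tag{3.1}
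$$

The spin-$J$ term of (2.2) corresponds to

$$
\int d\nu\;m\,\frac{E}{1-\lambda E}\,\Omega\,\left[(s/2)^J+\dots\right],
$$

where

$$
\Omega=\frac{\Gamma(\frac{h-J-t+i\nu}2)\Gamma(\frac{h-J-t-i\nu}2)}{\Gamma(h-\frac t2)^2},\qquad 
m=\frac{\nu\sinh\pi\nu}{8\pi^2}\,\frac{\Gamma(h+J)\Gamma(2\kappa_+)\Gamma(2\kappa_-)}{\Gamma(J+1)\Gamma(\kappa_+)^2\Gamma(\kappa_-)^2}.
$$

Our constants differ from those of [1]. They follow from matching the residue at $t=\Delta-J$ to the block, which requires

$$2m\,\Gamma(-i\nu)\Gamma(\Delta-1)\Gamma(\kappa_+)^4=\mu\,\Gamma(2\kappa_+)\Gamma(2\kappa_+-1).$$

The residue of the spectral function at a simple pole $J(\nu)$ is $-1/(\lambda^2\partial_JE)=\dot J$. The Regge formula of [7] for a leading even-signature pole then reads

$$
\mathcal M(iS,t)\simeq-\int d\nu\,\frac{\pi\,m\,\dot J\,\Omega}{2\sin(\pi J/2)}\left(\frac S2\right)^{J}\Bigg|_{J=J(\nu)} . \tag{3.2}
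$$

If $J(\nu)=J_0-D\nu^2+\dots$ dominates, Laplace's method turns (3.2) into (1.8). Here one uses $\int\nu^2e^{-x\nu^2}d\nu=\frac12\sqrt\pi\,x^{-3/2}$.

The following lemma locates the dominant pole. It adapts the positivity argument familiar from multiperipheral models [14].

**Lemma.** *Let $E(J,\nu)=\int d\rho(T,\varphi)\,e^{-JT+i\nu\varphi}$. Suppose that $\rho$ is a positive, absolutely continuous measure on $|\varphi|<T$, even in $\varphi$. Suppose also that $E(J,0)$ is finite for $J>J_*$ and diverges as $J\downarrow J_*$. Then for every $\lambda>0$ the equation $\lambda E(J,0)=1$ has a unique real root $J_0>J_*$. For some $\epsilon>0$, the solutions with real $\nu$ and $\mathrm{Re}\,J\ge J_0-\epsilon$ form one real, simple branch, and*

$$D=\frac{\langle\varphi^2\rangle}{2\langle T\rangle}>0,$$

*where the averages are taken with $e^{-J_0T}d\rho$.*

*Proof.* The function $E(J,0)$ decreases strictly from $\infty$ to $0$, which gives $J_0$. For real $\nu$ and $\mathrm{Re}\,J\ge J_0$,

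$$|\lambda E(J,\nu)|\le\lambda E(\mathrm{Re}\,J,0)\le1 .$$

Since $\rho$ is absolutely continuous, $|\lambda E|=1$ only at $(J_0,0)$.

By the Riemann–Lebesgue lemma, the solutions with $\mathrm{Re}\,J\ge J_0-\epsilon$ lie in a compact set. For small $\epsilon$ they therefore lie close to $(J_0,0)$. There $E$ is holomorphic in both variables, because $|\varphi|<T$, and $\partial_JE\neq0$. The implicit function theorem gives a single branch. It is real because $E$ is real for real arguments. Expanding to second order in $\nu$ gives $D$. ∎

## 4 Two-magnon correlator in four dimensions

### 4.1 Regge trajectory: proof of Theorem 1

Put $K=\pi k/2$ and $N=\pi\nu/2$. Differentiating the cosine transform of $1/\cosh\omega$ gives

$$
\hat F(k)=\int_0^\infty F(\omega)\cos k\omega\,d\omega=\frac{\pi^2\sinh N}{4\nu}\,\frac{\cosh K\,(\cosh^2N-\sinh^2K)}{(\cosh^2K+\sinh^2N)^2}. \tag{4.1}
$$

For $\mathrm{Re}\,n>0$, equation (2.5) becomes

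$$
E=\frac{32}{\pi}\int_0^\infty\frac{\hat F(k)\,dk}{n^2+k^2}.
$$

Two properties of $\hat F$ matter. It changes sign exactly once on $k>0$, at the point $k_*$ where $\sinh K=\cosh N$. Its integral vanishes, because $F(0)=0$. Writing $n^2+k_*^2=(n^2+k^2)+(k_*^2-k^2)$, we therefore obtain

$$
(n^2+k_*^2)\,E=\int_0^\infty\frac{\varrho(k)\,dk}{n^2+k^2},\qquad \varrho(k)=\frac{32}{\pi}(k_*^2-k^2)\hat F(k)\ge0 .
$$

In the half-plane $\mathrm{Re}\,n>0$, the equation $\lambda E=1$ is thus equivalent to

$$
n^2+k_*^2-\lambda\int_0^\infty\frac{\varrho(k)\,dk}{n^2+k^2}=0. \tag{4.2}
$$

The imaginary part of the left side is $\mathrm{Im}(n^2)$ times a positive number. Hence every solution has $n$ real and positive. On $n>0$ the left side has positive derivative. It runs from $-\infty$, since $\varrho(0)>0$, to $+\infty$. So there is exactly one solution, and it is simple. At this solution $\partial_nE<0$, so $\dot n>0$.

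For the dependence on $\nu$, fix $n>0$. Both $e^{-n\omega}$ and

$$\frac1{\cosh\omega}=\prod_{k\ge0}\left[1+\frac{4\omega^2}{\pi^2(2k+1)^2}\right]^{-1}$$

are completely monotone functions of $\omega^2$. By Bernstein's theorem their product equals $\int d\sigma(r)\,e^{-r\omega^2}$ for a positive measure $\sigma$ on $r>0$. Inserting this into (2.5) gives

$$
nE=4\sqrt\pi\int d\sigma(r)\,r^{-3/2}e^{-\nu^2/4r}.
$$

This decreases strictly to zero with $|\nu|$, and hence so does $n(\nu)$. ∎

Formulas (1.3) follow by expanding

$$E=\frac{64}{n}\sum_{k\ge0}\frac{(-1)^k(n+1+2k)}{[(n+1+2k)^2+\nu^2]^2}$$

around $\nu=0$. In particular $J_0=0$ at $\lambda=1/(6\zeta(3))$.

### 4.2 Regge limit: proof of Theorem 2(a)

Near $J=-1$ the Regge pole can compete with kinematic singularities. We therefore carry out the Sommerfeld–Watson transform exactly. The result is a four-dimensional counterpart of the formula of [6], in a form suited to estimates.

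Set $w=\tau+i\theta$ and $w'=-\tau+i\theta$, and write

$$y=\frac2z-1=\cosh w,\qquad \bar y=\frac2{\bar z}-1=\cosh w'.$$

Euclidean points have $0<\theta<\pi$. The Regge sheet is reached by continuing within $0<\mathrm{Re}\,\theta<\pi$ to $\theta=-i\eta+0$.

Let $Q_a^\pm(w)$ be the continuation of the Legendre function $Q_{a-1/2}(\cosh w)$ from $w>0$ into the strip $0<\pm\mathrm{Im}\,w<\pi$. Define

$$
\Pi_+=Q^+_a(w)\,Q^+_b(w'),\qquad \Pi_-=Q^-_a(-w)\,Q^-_b(-w'),\qquad W=n\nu(n^2+\nu^2)\frac{\lambda E^2}{1-\lambda E}.
$$

Appendix B proves that, for any $n_*>n_0$ that is not an odd integer,

$$
\mathcal G=\frac{u^2}{v}+\frac{1}{\pi^2(\bar y-y)}\Bigg\{\sum_{\substack{0<n<n_*\\ n\ \mathrm{odd}}}\int d\nu\,W(\Pi_--\Pi_+)+\int d\nu\int_{n_*-i\infty}^{n_*+i\infty}dn\,W\,\frac{e^{-i\pi n/2}\Pi_-+e^{i\pi n/2}\Pi_+}{4\cos(\pi n/2)}\Bigg\}. \tag{4.3}
$$

The integrals converge absolutely along the whole continuation and on the Regge sheet. On that sheet $\bar y-y=-2\sinh\eta\sinh\tau$. By Appendix A, a contour at $\mathrm{Re}\,n=c>0$ that avoids all poles contributes $O(e^{(c-2)\eta})$. The same holds for a term of the finite sum with $n=c$. The term $u^2/v$ is $O(e^{-4\eta})$.

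Choose $0<n_-<n_0<n_*$ with no odd integer in $[n_-,n_*]$. Choose $\nu_1>0$ with $n(\nu_1)>n_-$, and choose $n_1$ with $n(\nu_1)<n_1<n_0$. We move the $n$ contour as follows.

- For $|\nu|\le\nu_1$, move it to $\mathrm{Re}\,n=n_-$. By Theorem 1 this crosses only the pole $n(\nu)$.
- For $|\nu|>\nu_1$, move it to $\mathrm{Re}\,n=n_1$. This crosses no pole.

On the new contours $1-\lambda E$ has no zeros and tends to $1$ at infinity. These contours and the finite sum therefore contribute $O(e^{(n_1-2)\eta})$.

At the pole, $W$ has residue $4n\nu\,ab\,\dot n$. For $a$ in a compact subset of $\mathrm{Re}\,a>0$, the large-argument behaviour of the Legendre functions gives, for some $\epsilon>0$,

$$
Q_a^-(-w)=\frac{i\sqrt\pi\,\Gamma(a)}{\Gamma(a+\frac12)}\,e^{(a-\frac12)w}\left[1+O(e^{-\epsilon w})\right]. \tag{4.4}
$$

The term $\Pi_+$ is smaller than $\Pi_-$ by a factor $e^{-2n\eta}$. Multiplying the residue by $2\pi i$ and symmetrizing in $\nu$, we obtain (1.6) restricted to $|\nu|\le\nu_1$. The error is $O(e^{(n_0-2-\epsilon')\eta})$ for some $\epsilon'>0$. Laplace's method at $\nu=0$ now gives (1.5). ∎

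### 4.3 Weak coupling

By (2.5), $\mathcal E=nE$ is holomorphic and bounded on $|n|\le\frac12$, uniformly in real $\nu$. Lagrange inversion of $n=\lambda\mathcal E$ gives

$$
J(\nu)=-1+\sum_{\ell\ge1}\frac{\lambda^\ell}{\ell!}\,\partial_n^{\ell-1}\mathcal E^\ell\Big|_{n=0}. \tag{4.5}
$$

For small $\lambda$ this converges uniformly in $\nu$, so no division into small and large $\nu$ is needed. The first coefficient is $16\hat F(0)=R(\nu)$, which proves (1.4). The intercept is

$$
J_0=-1+2\pi^3\xi^4-384\pi^3\,\xi^8\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^4}+O(\xi^{12}).
$$

Theorem 2(b) is proved in Appendix B.3. Let $\lambda\to0$ with $q=\lambda\eta$ fixed. Then (1.6) sums the leading logarithms:

$$
\mathcal G^R\simeq-16\pi^4\lambda\,e^{-2\eta}\int_{-\infty}^\infty d\nu\,\frac{\sinh(\pi\nu/2)}{\cosh^3(\pi\nu/2)}\,\frac{\sin\nu\tau}{\sinh\tau}\,e^{qR(\nu)} . \tag{4.6}
$$

The corresponding limit of (3.2) is

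$$
\mathcal M(iS,t)\simeq\frac{2\pi^2\xi^4}{S}\int_{-\infty}^\infty d\nu\,\tanh^2\frac{\pi\nu}{2}\;\frac{\Gamma(\frac{3-t+i\nu}2)\Gamma(\frac{3-t-i\nu}2)}{\Gamma(2-\frac t2)^2}\;S^{\xi^4R(\nu)} . \tag{4.7}
$$

This replaces the leading behaviour $\xi^{32/3}s^{-2}$ reported in [1].

**Check against the Feynman graph.** At $q=0$ we use

$$\int_{-\infty}^\infty d\nu\,\sin\nu\tau\,\frac{\sinh(\pi\nu/2)}{\cosh^3(\pi\nu/2)}=\frac{4\tau^2}{\pi^2\sinh\tau}.$$

Then (4.6) gives $-64\pi^2\lambda\,e^{-2\eta}\,\tau^2/\sinh^2\tau$.

Independently, the continuation adds $2\pi i\log(z/\bar z)/(z-\bar z)$ to the box function $\Phi$. With $z\simeq4e^{-\eta-\tau}$ and $\bar z\simeq4e^{-\eta+\tau}$, the graph in (2.6) behaves as

$$
\lambda u^2\Phi^2\to-64\pi^2\lambda\,e^{-2\eta}\,\frac{\tau^2}{\sinh^2\tau}.
$$

The two agree, including the constant and the dependence on $\tau$. An intercept $-2$ would instead give $e^{-3\eta}$.

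### 4.4 Strong coupling

At large $n$ and fixed $\nu$, equation (2.5) gives

$$E=\frac{32}{n^4}\left[1-\frac{6+2\nu^2}{n^2}+O(n^{-4})\right].$$

Hence

$$
J(\nu)=-1+2^{5/4}\xi-\frac{3+\nu^2}{2^{9/4}\xi}+O(\xi^{-3}). \tag{4.8}
$$

This is the strong-coupling expansion of [1]. By Theorem 1, (4.5) and (4.8) describe one and the same trajectory, which is real-analytic for all $\lambda>0$. The weak-coupling trajectories near $J=-2$ found in [1] are subleading.

Using $e^{-\omega}<1/\cosh\omega<1$ and $e^{-n\omega}<1$ in (2.5), we also get bounds valid at every coupling:

$$
2^{5/4}\xi-2<J_0<-1+\min\left(2\pi^3\xi^4,\;2^{5/4}\xi\right).
$$

## 5 Two-magnon correlator in $d$ dimensions

In general dimension the eigenvalue is a two-loop kite integral. For spin zero it can be written in terms of double series (see [11] and references there). We need instead a form that is analytic in spin and manifestly positive. Define

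$$
U=\cosh c+\cosh r_1,\qquad V=\cosh c+\cosh r_2,\qquad Y=UV-\sinh^2c .
$$

Appendix C shows that, for even $J$,

$$
E=\frac{2^{2-h}}{\Gamma(\alpha)^2\Gamma(\beta)^2}\int_0^\infty dc\,(\sinh c)^J\cosh[(\alpha-\beta)c]\;I(c), \tag{5.1}
$$

where

$$
I(c)=\int_{\mathbb R^2}dr_1dr_2\int_0^\infty\frac{d\omega}{\omega}\,(V+\omega)^{-\kappa_+}\left(U+\frac Y\omega\right)^{-\kappa_-}. \tag{5.2}
$$

We now prove Theorem 3 from this representation.

### 5.1 Finite coupling

**Convergence.** Take $\nu=0$ and $\kappa=\frac12(h+J)>0$. With $\omega=e^x\sqrt{VY/U}$ we have

$$(V+\omega)(U+Y/\omega)=UV+Y+2\sqrt{UVY}\cosh x .$$

The $\omega$ integral is therefore at most $C(UV)^{-\kappa}[1+\log(UV/Y)]$. Since $U,V\ge1+\cosh c$, we have $UV/Y\le\cosh^2(c/2)\le e^c$. Also

$$\int dr\,(\cosh c+\cosh r)^{-\kappa}\le C(1+c)\,e^{-\kappa c}.$$

Together these give $I(c)\le C(1+c)^3e^{-(h+J)c}$.

Because $|\alpha-\beta|<h$, the integral (5.1) converges at large $c$ for $J>-h$. Near $c=0$ its integrand is comparable to $c^J$. Thus $E(J,0)$ is finite for $J>-1$ and diverges as $J\downarrow-1$.

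**Positivity.** Define $T$ and $\varphi$ by

$$
e^{T-\varphi}=\frac{V+\omega}{\sinh c},\qquad e^{T+\varphi}=\frac{U+Y/\omega}{\sinh c}.
$$

The integrand of (5.1) is then $e^{-JT+i\nu\varphi}$ times a positive function independent of $J$ and $\nu$. The resulting measure has the properties required by the Lemma.

- Both right-hand sides exceed $1$, so $|\varphi|<T$.
- The symmetry $r_1\leftrightarrow r_2$, $\omega\to Y/\omega$ reverses $\varphi$.
- At fixed $c$ and $\omega$, the map $(U,V)\mapsto(T,\varphi)$ has nonzero Jacobian, so the measure is absolutely continuous.

In particular (5.1) is bounded for $\mathrm{Re}\,J\ge0$. By Carlson's theorem it is the unique bounded continuation from even spins. The Lemma with $J_*=-1$ now gives the finite-coupling statements of Theorem 3.

### 5.2 Weak coupling

For $h>1$, the integral (5.2) is holomorphic in $J$ near $-1$. On $0\le c\le1$, the $c$-derivatives of $\log(V+\omega)$ and $\log(U+Y/\omega)$ are bounded. Hence $I(c)=I(0)+O(c)$, locally uniformly in $J$ and $\nu$.

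It follows that $(J+1)E$ is holomorphic near $J=-1$. Its value there is $I(0)$ times the prefactor in (5.1).

At $c=0$ we have $Y=UV$, and the $\omega$ integral equals

$$\frac{\Gamma(\kappa_+)\Gamma(\kappa_-)}{\Gamma(\kappa_++\kappa_-)}\,V^{-\kappa_+}U^{-\kappa_-}.$$

The two remaining integrals are

$$
\int_{-\infty}^\infty\frac{dr}{(1+\cosh r)^{\kappa_\pm}}=\frac{2^{1-\kappa_\pm}\sqrt\pi\,\Gamma(\kappa_\pm)}{\Gamma(\kappa_\pm+\frac12)} .
$$

Setting $\kappa_\pm=\frac12(h-1\pm i\nu)$ gives the coefficient of $\lambda$ in (1.7). The implicit function theorem, applied to $J+1=\lambda(J+1)E$, gives the expansion. The coefficient is positive, so at $\nu=0$ this root lies above $-1$ and equals $J_0$. ∎

For $d=4$ and $\alpha=\beta=1$, the reflection formula reduces (1.7) to (1.4). This checks (5.1) against the independently known eigenvalue (1.2).

## 6 Comparison among the 0-, 1- and 2-magnon trajectories

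In the four-dimensional theory the intercepts are as follows. The first two rows are from [5] and [1].

| Magnons | $J_0$ | $\xi\to0$ | $\xi\to\infty$ |
|---|---|---|---|
| 0 | $\sqrt{1+4\xi^2}-1$ | $2\xi^2$ | $2\xi$ |
| 1 (even spin) | $2\xi-1$ | $-1+2\xi$ | $2\xi$ |
| 2 | root of (1.3) | $-1+2\pi^3\xi^4$ | $2^{5/4}\xi$ |

The two-magnon intercept is the lowest of the three at weak coupling and the highest at strong coupling. Its origin is also different. The other two trajectories come from the crossing of two free trajectories, linear in $\Delta$. The two-magnon trajectory comes from a pole at fixed spin, and for $d\ge3$ that spin does not depend on $d$.

The Lemma also applies to the other two correlators. In the isotropic $d$-dimensional theory, the 0-magnon and even-spin 1-magnon eigenvalues [2,4] are proportional to

$$\prod_\pm\frac{\Gamma(x_\pm)}{\Gamma(x_\pm+\delta)},\qquad x_\pm=\tfrac12(J-J_*\pm i\nu),$$

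with $(J_*,\delta)=(0,h)$ and $(-h/2,h/2)$ respectively. Each factor equals $\Gamma(\delta)^{-1}\int_0^\infty e^{-x_\pm\omega}(1-e^{-\omega})^{\delta-1}d\omega$, so the hypotheses hold. The leading poles that [2] found at weak coupling therefore continue to real, simple, dominant poles at every coupling.

## 7 Discussions

- The pole at $J=-1$ is easy to miss. The measure in (2.2) vanishes there and hides it in the first graph. It appears from the second graph on, where $E^2$ has a double pole.
- Theorem 2 is a direct position-space statement in $d=4$. The Mellin formulas (1.8) and (4.7) rest on (3.2), which we have taken from the literature. We have not derived error bounds in Mellin space, or for the correlator in other dimensions.
- For $\mathrm{Re}\,t>h-J_0$, poles of $\Omega$ cross the $\nu$ contour and their residues must be added to (1.8). At fixed $t$ this always happens at large enough coupling.
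- When $J_0$ is an even integer, the Regge pole meets a pole of the signature factor, and (1.5) does not apply.
- Outside the four-dimensional theory we have shown that the leading pole is unique near the intercept. Whether it is the only pole in $\mathrm{Re}\,J>-1$ for every real $\nu$ remains open.

## Appendix A: Details of the estimates

Write $\langle a\rangle=1+|a|$ and fix $\delta>0$.

### A.1 The eigenvalue

For $\mathrm{Re}\,a,\mathrm{Re}\,b\ge-\frac14$ and $|a+b|\ge\delta$,

$$
|E|\le C\langle a\rangle^{-2}\langle b\rangle^{-2}. \tag{A.1}
$$

To prove this, integrate (2.4) by parts. In the stated half-plane this gives $f(a)=1/(2a^2)+O(a^{-4})$ and $f'(a)=O(a^{-3})$. On bounded sets (A.1) holds by continuity. We may therefore take $|a|$ large and $|a|\ge|b|$. There are three cases.

- If $|b|\le|a|/2$, then $|a^2-b^2|\ge\frac34|a|^2$ and $f(b)-f(a)=O(\langle b\rangle^{-2})$.
- If $|a-b|\le|a|/2$, then $f(b)-f(a)=O(|a-b|\,|a|^{-3})$ and $|a+b|\ge\frac32|a|$.
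- Otherwise $E=2/(a^2b^2)+O(|a|^{-5}/\delta)$.

Each case gives (A.1).

Now $n\nu(n^2+\nu^2)E=-16i\,ab\,[f(b)-f(a)]$. So wherever $1-\lambda E$ is bounded away from zero,

$$
|W|\le C\lambda\,|ab|\,\langle a\rangle^{-2}\langle b\rangle^{-2}\left(\langle a\rangle^{-2}+\langle b\rangle^{-2}\right). \tag{A.2}
$$

### A.2 The Legendre functions

In either strip,

$$
Q^\pm_a(w)=e^{-aw}\int_0^\infty\frac{e^{-a\omega}\,d\omega}{2\sqrt{\sinh(\omega/2)\sinh(w+\omega/2)}} .
$$

Let $\mathrm{Re}\,a\ge\delta$, and let $w$ lie in the closed strip at distance at least $\delta$ from $0$ and $\pm i\pi$.

Apart from a factor $e^{-|\mathrm{Re}\,w|/2}$, the kernel is bounded except for at most two separated inverse-square-root singularities. They lie at $\omega=0$ and $\omega=-2\,\mathrm{Re}\,w$. Remove intervals of length $1/\langle a\rangle$ around them and integrate the rest by parts. This gives

$$
|Q^\pm_a(w)|\le C\langle a\rangle^{-1/2}\,|e^{-aw}|\,e^{-|\mathrm{Re}\,w|/2}. \tag{A.3}
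$$

Since $aw+bw'=in\theta+i\nu\tau$, we find on vertical contours

$$
|W\,\Pi_\pm|\le C\lambda\,\langle a\rangle^{-3/2}\langle b\rangle^{-3/2}\left(\langle a\rangle^{-2}+\langle b\rangle^{-2}\right)|e^{\mp in\theta}|\,e^{-(|\mathrm{Re}\,w|+|\mathrm{Re}\,w'|)/2}. \tag{A.4}
$$

The algebraic factor is integrable over $(\mathrm{Im}\,a,\mathrm{Im}\,b)\in\mathbb R^2$. On the Regge sheet, $\Pi_-$ therefore contributes $O(e^{(\mathrm{Re}\,n-1)\eta})$ before division by $\bar y-y$, and $\Pi_+$ contributes less.

## Appendix B: Details of the pole analysis

### B.1 Partial waves at integer spin

Write $q_a=Q_{a-1/2}(y)$ and $p_a=P_{a-1/2}(y)$. A bar indicates the argument $\bar y$. With $\gamma(a)=\Gamma(a+\frac12)^2/\Gamma(2a)$,

$$
\mu=\frac{in\nu\,b\,\gamma(a)}{2\pi\gamma(b)},\qquad k_{\frac12+a}(z)=\frac{4a\,q_a}{\gamma(a)},\qquad \gamma(b)\gamma(-b)=-4\pi b\tan\pi b,\qquad \frac{z\bar z}{z-\bar z}=\frac{2}{\bar y-y}.
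$$

Therefore

$$
\mu g=\frac{4in\nu\,ab}{\pi^2(\bar y-y)}\,\cot\pi b\;\left(q_a\bar q_{-b}-\bar q_aq_{-b}\right).
$$

We use the connection formula

$$
\cot\pi b\;q_{-b}=\cot\pi b\;q_b+\pi p_b \tag{B.1}
$$

and add the image under $\nu\to-\nu$, which exchanges $a$ and $b$. The terms with two $q$'s have coefficient $\cot\pi a+\cot\pi b$. This vanishes because $a+b=n$ is an integer. What remains is

$$
\mu g(\nu)+\mu g(-\nu)=\frac{4in\nu\,ab}{\pi(\bar y-y)}\,[\Psi(\nu)-\Psi(-\nu)],\qquad \Psi=q_a\bar p_b+p_a\bar q_b .
$$

At Euclidean points with $\tau>0$, we have $Q_a^+(w)=q_a$ and $Q_b^-(-w')=\bar q_b$. The other two functions have been continued through the cut $(-1,1)$:

$$
Q_b^+(w')=\bar q_b-i\pi\bar p_b,\qquad Q_a^-(-w)=q_a+i\pi p_a .
$$

Hence $i\pi\Psi=\Pi_--\Pi_+$. Separating the first graph in (2.2), and using $4ab=n^2+\nu^2$, we get

$$
\mathcal G=\frac{u^2}{v}+\frac1{\pi^2(\bar y-y)}\sum_{n\ \mathrm{odd}>0}\int d\nu\,W\,(\Pi_--\Pi_+). \tag{B.2}
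$$

This converges absolutely by (A.4). For spins with poles on the real axis, the contour is indented symmetrically under $\nu\to-\nu$. The argument and the estimates are then unchanged.

### B.2 The Sommerfeld–Watson transform

For $\mathrm{Re}\,n\ge n_*$ and real $\nu$, equation (2.5) gives $|\lambda E|\le\lambda E|_{n=n_*,\,\nu=0}<1$. So $W$ is holomorphic there and obeys (A.2).

For real $\theta\in(0,\pi)$, the bound (A.4) lets us close the $n$ contour in (4.3) to the right. The poles of $e^{\mp i\pi n/2}/(4\cos\frac{\pi n}2)$ then give $\pm\sum_{n\ \mathrm{odd}>n_*}$. This reproduces (B.2).

For complex $\theta$, the factors $e^{\mp i\pi n/2}e^{\pm in\theta}/\cos\frac{\pi n}{2}$ stay bounded on vertical lines as long as $0\le\mathrm{Re}\,\theta\le\pi$. By (A.4), the right side of (4.3) is analytic in $\theta$ at fixed $\tau$. It is also continuous up to $\theta=-i\eta$ for $\eta>\tau$. This proves (4.3) on the Regge sheet.

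### B.3 Proof of Theorem 2(b)

Take $\lambda$ so small that $n_0<\frac14$ and that (A.1), with $\delta=\frac14$, gives $|\lambda E|\le\frac12$. Choose $n_*=\frac12$, so that the finite sum in (4.3) is empty.

On the Regge sheet $\Pi_+=q_a\bar q_b$, and by (B.1)

$$
\Pi_-=\left[(1-i\cot\pi a)\,q_a+i\cot\pi a\;q_{-a}\right]\left[(1-i\cot\pi b)\,\bar q_b+i\cot\pi b\;\bar q_{-b}\right].
$$

The poles at $a=0$ and $b=0$ are cancelled by the factor $ab$ in $W$. For $\mathrm{Re}\,a\ge-\frac14$,

$$
q_a=\frac{\sqrt\pi\,\Gamma(a+\frac12)}{\Gamma(a+1)}\,e^{-(a+\frac12)w}\,{}_2F_1\!\left(\tfrac12,a+\tfrac12;a+1;e^{-2w}\right). \tag{B.3}
$$

The hypergeometric factor is $1+O(e^{-2w})$ uniformly in $a$, because $|(a+\frac12)_k/(a+1)_k|\le1$. We treat the three types of term separately.

1. The terms $q_a\bar q_b$ are left on $\mathrm{Re}\,a=\mathrm{Re}\,b=\frac14$.
2. For $q_a\bar q_{-b}$, shift $\nu$ at fixed $n$ until $\mathrm{Re}\,a=\frac12$ and $\mathrm{Re}\,b=0$. No pole is crossed. The term $q_{-a}\bar q_b$ is treated in the same way, with $a$ and $b$ exchanged.
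3. For $q_{-a}\bar q_{-b}$, shift $n$ to $\mathrm{Re}\,n=-\frac12$. There are no poles with $|n|\ge\frac14$. In the disc $|n|<\frac14$,
$$W=\frac{\lambda\,\nu(n^2+\nu^2)\,\mathcal E^2}{n-\lambda\mathcal E},$$
and by Rouché's theorem the only pole is $n(\nu)$.

On each final contour, (A.2) and (B.3) bound the integral by $C\lambda e^{-3\eta/2}$. After division by $\bar y-y$ this is $O(\lambda e^{-5\eta/2})$.

By (B.3), the function $i\cot\pi a\;q_{-a}$ equals the leading term of (4.4) up to a relative error $O(e^{-2w})$. The residue at $n(\nu)$ therefore gives (1.6), with an error $O(\lambda e^{(n_0-4)\eta})$. The $\nu$ integral converges uniformly, since (A.1) and the maximum principle give $n\dot n=O(\lambda\langle\nu\rangle^{-8})$. Finally, $u^2/v=O(e^{-4\eta})$. ∎

## Appendix C: Details of the $d$-dimensional eigenvalue

As in [4], we send the third point of the eigenfunction to infinity. The eigenfunction becomes $\phi(x')=|x'|^{-2\kappa_-}\mathcal Y_J(x')$. Here $x'=x_{34}$, and $\mathcal Y_J$ is a homogeneous harmonic polynomial of degree $J$. With $x=x_{12}$,

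$$E\,\phi(x)=\int d^dx'\,\mathcal K(x,x')\,\phi(x').$$

The kernel $\mathcal K$ is the integral of (2.1) over $x_3$ at fixed $x'$. It is a one-loop integral with external points $x,\,0,\,x',\,x+x'$ and weights $\alpha,\beta,\alpha,\beta$. The weights add up to $d$, so the Feynman representation is

$$
\mathcal K=\frac{\pi^{-h}\,\Gamma(h)}{\Gamma(\alpha)^2\Gamma(\beta)^2}\int\frac{\prod_id\log t_i}{GL(1)}\,\frac{(t_1t_3)^\alpha(t_2t_4)^\beta}{\mathcal F^{\,h}},
$$

where

$$
\mathcal F=t_1t_3(x-x')^2+t_2t_4(x+x')^2+(t_1t_2+t_3t_4)\,x^2+(t_1t_4+t_2t_3)\,x'^2 .
$$

Fix the scale by choosing $t_{1,3}=e^{c\pm(r_1+r_2)/2}$ and $t_{2,4}=e^{\pm(r_1-r_2)/2}$. The measure becomes $2\,dc\,dr_1dr_2$, and

$$\mathcal F=2e^c\left(Ux^2+Vx'^2-2\sinh c\;x\cdot x'\right).$$

Thus

$$
\mathcal K=\frac{2^{1-h}\pi^{-h}}{\Gamma(\alpha)^2\Gamma(\beta)^2}\int_{\mathbb R^3}dc\,dr_1dr_2\,\frac{\Gamma(h)\,e^{(\alpha-\beta)c}}{\left(Ux^2+Vx'^2-2\sinh c\;x\cdot x'\right)^h}. \tag{C.1}
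$$

Introduce a Schwinger parameter $\ell$ for this denominator, and a parameter $\ell\omega$ for $|x'|^{-2\kappa_-}$. The $x'$ integral is Gaussian. Since $\mathcal Y_J$ is harmonic, it is simply evaluated at the centre of the Gaussian, $x\sinh c/(V+\omega)$. The $\ell$ integral then gives $\Gamma(\kappa_-)$, which cancels the Schwinger normalization. We obtain

$$
\int\frac{\Gamma(h)\,\phi(x')\,d^dx'}{\left(Ux^2+Vx'^2-2\sinh c\;x\cdot x'\right)^h}=\pi^h(\sinh c)^J\phi(x)\int_0^\infty\frac{d\omega\;\omega^{\kappa_--1}}{(V+\omega)^{h+J}}\left(U-\frac{\sinh^2c}{V+\omega}\right)^{-\kappa_-}.
$$

The last integral is the $\omega$ integral in (5.2). For even $J$ we combine $c$ with $-c$ and arrive at (5.1). The orders of integration may be exchanged because $|\phi(x')|\le C|x'|^{-h}$, and the positive integral $E(0,0)$ is finite by section 5.1.
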